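\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\setenumerate{label=\textnormal{(\arabic*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ide}{id}
\newcommand{\ot}{\otimes}
\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\new}{\mathrm{new}}
\newcommand{\old}{\mathrm{old}}

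\begin{document}

\title[Cyclic homology of cleft extensions]{Periodic cyclic homology of cleft extensions of free quantum groups and groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a weak Hopf algebra whose comodules form a generic coloured Temperley--Lieb category. The main examples are the free orthogonal and free unitary quantum groups, their free products, and the face algebras of finite graphs. We prove that the periodic cyclic homology of every $H$-cleft extension of an algebra $A$ is related to that of $A$ by a six-term exact sequence, with no restriction on $A$, the action or the cocycle. As applications we compute the periodic cyclic homology of these Hopf algebras and of their Galois objects, and we prove that they satisfy the analogue of the strong Bass trace conjecture.
\end{abstract}

\maketitle

\section*{Introduction}

Guccione, Guccione and Valqui proved in \cite{GGV} that the cleft extensions of a weak Hopf algebra $H$ are the crossed products $E=A\times_\rho^fH$ with invertible cocycle. Their aim was to compute the Hochschild and cyclic homologies of these algebras. The general tools for this problem are spectral sequences \cite{GJ,AK,GGV2}, and they leave open the basic question of whether the homology of $A$, with the operators induced by $H$, determines the homology of $E$. For periodic cyclic homology the model answer is the exact sequence of Pimsner--Voiculescu type for crossed products by $\mathbb Z$ \cite{Ne}. For other groups one has the results of Burghelea and Nistor \cite{Bu,Ni}. These rest on the decomposition over conjugacy classes, which is not available for a Hopf algebra.

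In this paper we answer the question for the weak Hopf algebras of \emph{Temperley--Lieb type} (Definition~\ref{TL}). Such an $H$ has a base algebra $\CC^I$ and generating comodules $X_s$, $s\in J$, which are $I\times I$-graded. Let $\Gamma^s$ be the matrix of dimensions of the components of $X_s$. Each $X_s$ also induces an operator $\xi_s$ on $\HP_*(A)$. We obtain an exact sequence
$$
\cdots\to\bigoplus_{s\in J}\HP_n(A)^I\xrightarrow{\ \xi_s-\Gamma^s\ }\HP_n(A)^I\to\HP_n(E)\to\bigoplus_{s\in J}\HP_{n-1}(A)^I\to\cdots
$$
for every cleft extension $E$ of $A$. In fact we prove a version for arbitrary comodule algebras.

This is a counterpart, in the cyclic homology of arbitrary algebras, of the Baum--Connes theorem for free quantum groups of Voigt and Vergnioux--Voigt \cite{Vo,VV}. That theorem concerns the $K$-theory of $C^*$-algebras and is proved analytically. Here nothing is assumed to be unitary. On the algebraic side, the cyclic homology of $\mathcal O(SL_q(2))$ was computed in \cite{MNW} (see also \cite{FT}), and resolutions of the counit of the free orthogonal quantum groups were found in \cite{CHT,Bi3}. We know of no earlier computation of the periodic cyclic homology of the free orthogonal quantum groups of size at least $3$, or of the free unitary ones, even without coefficients. Our method does not cover quantum groups of higher rank, nor the loop values $2\cos(\pi r)$ with $r\in\mathbb Q$. In particular it does not cover $\pm2$.

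The idea is to replace conjugacy classes by trace functors on the category of comodules, in the sense of \cite{Ka,HKS}. These are the representations of the annular category, or tube algebra, studied in \cite{GL,Jo} and used homologically in \cite{PSV}. We show that the trace functors which have trivial twist and vanish on the unit object form a semisimple category. They behave like the conjugacy classes of infinite order in Burghelea's theorem, and contribute nothing to $\HP$.

The paper has five sections. Section~\ref{s1} collects what we need about paracyclic modules, cleft extensions and Temperley--Lieb categories. In Section~\ref{s2} we attach a paracyclic module to each comodule algebra and each trace functor. Section~\ref{s3} contains the semisimplicity theorem. The main results, Theorems~\ref{main} and~\ref{cleft}, are in Section~\ref{s4}, and the applications are in Section~\ref{s5}.

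\section{Preliminaries}\label{s1}

We work over $\CC$, and monoidal categories are treated as strict.

\subsection{Paracyclic modules}

Our reference for cyclic homology is \cite{Lo}. Periodic cyclic homology is defined with the product total complex. It is invariant under quasi-isomorphisms of mixed complexes and takes short exact sequences to six-term sequences. The periodicity operator is denoted by $S$. A small linear category $\mathcal K$ has a cyclic module $C(\mathcal K)$. If every object of $\mathcal K$ is a retract of a finite direct sum of objects of a full subcategory $\mathcal K'$, then $C(\mathcal K')\to C(\mathcal K)$ is a quasi-isomorphism \cite{Ke}.

A \emph{paracyclic module} $Z$ satisfies the axioms of a cyclic module except $t^{n+1}=\ide$ on $Z_n$. The operator $T=t^{n+1}$ is then an automorphism of $Z$, and the usual formulas define operators $b$ and $B$ with $b^2=0$ and $bB+Bb=1-T$ \cite{GJ}. The following lemma is an abstract form of Burghelea's argument for elements of infinite order.

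\begin{lemma}\label{free}
If $1-T$ is injective on $Z$, then the cyclic module $\bar Z=Z/(1-T)Z$ has $S=0$ on $\HC_*(\bar Z)$, and $\HP_*(\bar Z)=0$.
\end{lemma}

\begin{proof}
Make $Z\oplus Z[1]$ a mixed complex by $b(y,y')=(by,-by')$ and $B(y,y')=(0,y)$. This is a free mixed complex, so it has $S=0$ and $\HP=0$. The map $(y,y')\mapsto\bar y+B\bar y'$ is a morphism of mixed complexes to $\bar Z$. Since $1-T$ is injective and null-homotopic, there are exact sequences
$$
0\to\Ho_n(Z,b)\to\Ho_n(\bar Z,b)\xrightarrow{\partial}\Ho_{n-1}(Z,b)\to0 .
$$
If $by'=0$, then $bBy'=(1-T)y'$, and so $\partial[B\bar y']=[y']$. Hence our map is a quasi-isomorphism.
\end{proof}

\subsection{Cleft extensions}

Let $H$ be a weak Hopf algebra with $H^R\simeq\CC^I$, where $I$ is a finite set, and let $\cC$ be its category of finite dimensional right comodules. We assume that $\cC$ is semisimple. We use the following standard facts \cite{BCJ,BCM}.

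Each comodule has a grading $V=\bigoplus_{a,b\in I}V_{ab}$. The tensor product is given by $(V\ot W)_{ac}=\bigoplus_bV_{ab}\ot_\CC W_{bc}$, and its unit is $\one=\CC^I$. The right $H$-comodule algebras $E$ are the algebras in the category of all comodules, and the relative Hopf modules are their right modules in that category. The unit $\one\to E$ gives orthogonal idempotents $e_a\in E$ with sum $1$, such that $E_{ab}=e_aEe_b$.

We let $\varrho(m)=m_{(0)}\ot m_{(1)}$ denote coactions. An element $m$ of a Hopf module $M$ is \emph{coinvariant} if $\varrho(m)=(m\ot1)\varrho(1)$. This says that $x\mapsto mx$ is a morphism of Hopf modules $E\to M$. So the algebra $A$ of coinvariants of $E$ is the endomorphism algebra of the Hopf module $E$. It commutes with the $e_a$. We let $\cC_E$ denote the category of the Hopf modules $V\ot E$, with $V\in\cC$.

As in \cite{GGV}, the extension $A\subset E$ is \emph{cleft} if there are maps $\gamma,\gamma^{-1}\colon H\to E$ such that $\gamma$ is colinear and unital, $\gamma\Pi^L$ takes values in $A$, and
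$$
\gamma^{-1}*\gamma=\gamma\Pi^R,\qquad\gamma*\gamma^{-1}=\gamma\Pi^L,\qquad\gamma\Pi^R*\gamma^{-1}=\gamma^{-1}.
$$
By \cite[Sections 5 and 6]{GGV} these extensions are the unitary crossed products, with invertible cocycle, of weak $H$-module algebras $A$ by $H$.

\begin{lemma}\label{morita}
If $E$ is a cleft extension of $A$, then $C(A)\to C(\cC_E)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
For $m$ in a Hopf module set $\pi(m)=m_{(0)}\gamma^{-1}(m_{(1)})$. Since $\gamma$ is colinear and unital, $\gamma\Pi^R(h)=1_{(0)}\epsilon(h1_{(1)})$. Therefore $m=\pi(m_{(0)})\gamma(m_{(1)})$. Using this equality twice, and the fact that $\gamma*\gamma^{-1}$ takes values in $A$, we get
\begin{align*}
\varrho(\pi(m))&=\bigl(\pi(m_{(0)})\gamma(m_{(1)})\ot m_{(2)}\bigr)\varrho\bigl(\gamma^{-1}(m_{(3)})\bigr)\\
&=\bigl(\pi(m_{(0)})\ot1\bigr)\varrho\bigl(\gamma(m_{(1)})\gamma^{-1}(m_{(2)})\bigr)=\bigl(\pi(m)\ot1\bigr)\varrho(1).
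\end{align*}
So every Hopf module is generated by its coinvariants, and $V\ot E$ is a quotient of some $E^r$. The quotient map splits, because $\Hom^H_E(V\ot E,-)=\Hom^H(V,-)$ is exact. Thus every object of $\cC_E$ is a retract of a finite sum of copies of $E$.
\end{proof}

\subsection{Weak Hopf algebras of Temperley--Lieb type}

Let $J$ be a finite set of colours with an involution $s\mapsto s^*$. For each $s$ fix
$$
\delta_s=\delta_{s^*}=-q_s^2-q_s^{-2},\qquad\text{where $q_s\in\CC^\times$ is not a root of unity.}
$$
Consider the monoidal category whose objects are the words in $J$ and whose morphisms are the linear combinations of planar diagrams without crossings, taken up to isotopy. A through strand joins equal letters, while a cup or a cap joins $s$ with $s^*$. If $s\ne s^*$, this amounts to orienting the strand. A closed loop of colour $s$ is replaced by $\delta_s$. We let $\mathrm{TL}(J,\delta)$ denote the completion of this category under finite direct sums and direct summands. It is semisimple, and the word $s$ is a simple object $X_s$.

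\begin{definition}\label{TL}
A weak Hopf algebra $H$ with $H^R\simeq\CC^I$ is \emph{of Temperley--Lieb type} if $\cC$ is monoidally equivalent to some $\mathrm{TL}(J,\delta)$. In this case we set $\Gamma^s_{ab}=\dim(X_s)_{ab}$.
\end{definition}

\begin{example}\label{ex}
\begin{enumerate}
\item The Hopf algebra $\mathcal B(F)$ of a non-degenerate bilinear form $F$ has one self-dual colour, with $\delta=\tr(F^{-1}F^t)$, provided $\delta$ is as above \cite{Bi1}. This includes $\mathcal O(SL_q(2))$ for $q$ not a root of unity, and the free orthogonal quantum groups $\mathcal O(O_n^+)$ for $n\ge3$.
\item The universal cosovereign Hopf algebra $H(F)$ has two colours $s\neq s^*$, with $\delta^2=\tr(F)\tr(F^{-1})$, under the same proviso \cite{Bi2}. This includes the free unitary quantum groups $\mathcal O(U_n^+)$ for $n\ge3$.
\item For a free product of such Hopf algebras one takes the disjoint union of the sets of colours.
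\item Every module category over $\mathrm{TL}(J,\delta)$ with finitely many simple objects, semisimple and indexed by $I$, gives an example by Tannakian reconstruction \cite{Sz}. For one self-dual colour these module categories are described by finite graphs with bilinear forms \cite{EO}, and $\Gamma$ is the adjacency matrix. We call $H$ a \emph{face algebra} of the graph.
\end{enumerate}
\end{example}

\section{Trace functors}\label{s2}

In this section $\cC$ is only assumed to be semisimple, and $E$ is any right $H$-comodule algebra.

\begin{definition}
A \emph{trace functor} is a linear functor $Y$ from $\cC$ to vector spaces, with natural isomorphisms $\tau_{V,W}\colon Y(V\ot W)\to Y(W\ot V)$ such that
$$
\tau_{V,\one}=\ide\qquad\text{and}\qquad\tau_{U,V\ot W}=\tau_{W\ot U,V}\circ\tau_{U\ot V,W}.
$$
Its \emph{twist} is the automorphism $T$ of $Y$ given by $T_V=\tau_{\one,V}$.
\end{definition}

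Trace functors form an abelian category, in which exactness is checked objectwise. We extend each of them to all comodules by direct sums. Following \cite{Ka,HKS}, we set
$$
Z_n(E,Y)=Y(E^{\ot(n+1)}),\qquad t=\tau_{E^{\ot n},E}.
$$
The faces $d_0,\dots,d_{n-1}$ and the degeneracies are induced by the product and the unit of $E$, and $d_n=d_0t$. This is a paracyclic module in which $t^{n+1}$ is the twist of $Y$. The functor $Y\mapsto Z(E,Y)$ is exact and preserves direct sums. When $T=1$ we write $\HC_*(E,Y)$ and $\HP_*(E,Y)$ for the homologies of the cyclic module $Z(E,Y)$.

Let $\cN$ be a small semisimple right $\cC$-module category. Define
$$
Y_\cN(V)=\int^{n\in\cN}\Hom(n,n\ot V)\simeq\bigoplus_{n\text{ simple}}\Hom(n,n\ot V).
$$
For $h\colon n\to n'\ot W$ and $g\colon n'\to n\ot V$, set $\tau_{V,W}[(g\ot W)h]=[(h\ot V)g]$. This makes $Y_\cN$ a trace functor with $T=1$. A module functor $G\colon\cN\to\cN'$ induces a morphism $Y_G\colon[f]\mapsto[Gf]$. It depends only on the isomorphism class of $G$, and $Y_{G\oplus G'}=Y_G+Y_{G'}$.

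Let $\cN_E$ be the category with the objects of $\cN$, in which the morphisms from $n'$ to $n$ are the maps $n'\to n\ot E$. They are composed by means of the product of $E$. For $\cN=\cC$ this is the category $\cC_E$ of Section~\ref{s1}.

\begin{proposition}\label{kleisli}
There is a quasi-isomorphism of cyclic modules $C(\cN_E)\to Z(E,Y_\cN)$, natural with respect to module functors.
\end{proposition}

\begin{proof}
Given $f_i\colon n_{i+1}\to n_i\ot E$ for $0\le i\le m$, with $n_{m+1}=n_0$, send $f_0\ot\dots\ot f_m$ to the class of the composite
$$
n_0\xrightarrow{f_m}n_m\ot E\xrightarrow{f_{m-1}\ot E}\cdots\longrightarrow n_0\ot E^{\ot(m+1)}.
$$
This commutes with the faces, the degeneracies, $t$ and module functors. Let $\mathcal K\subset\cN_E$ be the full subcategory on a set of representatives of the simple objects of $\cN$. By semisimplicity,
$$
\Hom(n,n''\ot V\ot W)=\bigoplus_{n'\text{ simple}}\Hom(n',n''\ot V)\ot\Hom(n,n'\ot W).
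$$
Hence the restriction of our map to $C(\mathcal K)$ is an isomorphism. Since $C(\mathcal K)\to C(\cN_E)$ is a quasi-isomorphism, the result follows.
\end{proof}

We will use two module categories. The first one is $\cC$, with the endofunctors $V\ot-$. The second one is the category $\mathcal V$ of finite dimensional $I$-graded vector spaces, with $(n\ot V)_b=\bigoplus_an_a\ot V_{ab}$. We have $Y_{\mathcal V}(V)=\bigoplus_aV_{aa}$. The category $\mathcal V_E$ is that of the finite sums of the right ideals $e_aE$. Thus
\begin{equation}\label{two}
\HC_*(E,Y_\cC)=\HC_*(\cC_E)\qquad\text{and}\qquad\HC_*(E,Y_{\mathcal V})=\HC_*(E),
\end{equation}
and likewise for $\HP$. For $a\in I$, let $G_a\colon\cC\to\mathcal V$ be the module functor $V\mapsto(V_{ab})_{b\in I}$. There is an isomorphism of module functors
\begin{equation}\label{rel}
G_a(V\ot-)\simeq\bigoplus_{b\in I}V_{ab}\ot_\CC G_b .
\end{equation}

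\section{Trace functors on Temperley--Lieb categories}\label{s3}

From now on $\cC=\mathrm{TL}(J,\delta)$.

\subsection{Annular diagrams}

Let $\cA$ be the category whose objects are the words in $J$, written on a circle with a base point. Its morphisms from $u$ to $w$ have as a basis the isotopy classes of coloured diagrams in an annulus, without crossings or contractible loops, with $u$ on the inner circle and $w$ on the outer one. Isotopies fix the boundary. When diagrams are composed, contractible loops are replaced by the scalars $\delta_s$ and essential loops are kept.

Cutting diagrams along a radius identifies $\cA$ with the horizontal trace of the category of planar diagrams. By the universal property of the horizontal trace \cite{BPW}, trace functors on $\cC$ are the same thing as linear functors from $\cA$ to vector spaces. Here $\tau$ is given by rotating the boundary points, and $T$ by the full turn.

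Under this identification $Y_\cC=\cA(\emptyset,-)$: the class of a planar diagram $u\to u\ot w$ is obtained by closing the strands of $u$ around the annulus. The endomorphism $x_s$ of $Y_\cC$ induced by $X_s\ot-$ adds an innermost essential loop of colour $s$.

\subsection{The semisimplicity theorem}

Let $\cS$ be the category of trace functors $Y$ with $T=1$ and $Y(\one)=0$. It is closed under subobjects, quotients and direct sums. For $Y\in\cS$ and a word $w$, define:
\begin{itemize}
\item $Y^{\new}(w)$, the subspace of $Y(w)$ killed by all morphisms from $w$ to shorter words;
\item $Y^{\old}(w)$, the sum of the images of all morphisms from shorter words to $w$.
\end{itemize}
A diagram from $w$ to a shorter word has a cap joining two cyclically adjacent letters of $w$. So in the first definition it suffices to use such elementary caps. Similarly, in the second it suffices to use elementary cups.

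\begin{proposition}\label{split}
For all $Y\in\cS$ and all $w$, we have $Y(w)=Y^{\new}(w)\oplus Y^{\old}(w)$.
\end{proposition}

\begin{proof}
We may assume that $w$ is not empty. There are three cases.

\smallskip
\emph{Case 1: $w=s^k$ with $s=s^*$.} The spaces $M(j)=Y(s^j)$ form a representation of the uncoloured annular category with loop value $-q^2-q^{-2}$, where $q=q_s$. Moreover $T=1$ and $M(0)=0$. The argument will use nothing else about $M$.

Let $F$ be the operator on $M(j)$ given by an essential loop passing over $j$ radial strands, with the crossings resolved by the Kauffman bracket with parameter $q$. The loop can be slid over any diagram, so $F$ commutes with all annular morphisms. (This operator is well known; see for instance \cite{MS}.) For $j\ge1$, the two resolutions in which all crossings are smoothed in the same way are the one-step rotation $z$ and its inverse. Every other resolution contains a cap. Hence, with a suitable choice of the direction of $z$,
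\begin{equation}\label{F}
F=q^jz+q^{-j}z^{-1}+(\text{morphisms that factor through fewer points}).
\end{equation}
On $M(j)$ we have $z^j=T=1$. Consider the polynomials
$$
f_j(y)=\prod_{\omega^j=1}\bigl(y-q^j\omega-q^{-j}\omega^{-1}\bigr),\qquad g_k=f_1\cdots f_{k-1}.
$$
If $f_i$ and $f_j$ have a common root, then $q^{i-j}$ or $q^{i+j}$ is a root of unity, and so $i=j$. Thus $f_k$ and $g_k$ are coprime.

By \eqref{F}, the operator $f_k(F)$ kills $M^{\new}(k)$ and maps $M(k)$ into $M^{\old}(k)$. By induction on $k$ it follows that $g_k(F)$ kills $M(j)$ for all $j<k$, and hence $M^{\old}(k)$, and that $f_k(F)g_k(F)$ kills $M(k)$. Therefore
$$
M(k)=\ker f_k(F)\oplus\ker g_k(F).
$$
A morphism from $k$ to $j<k$ sends $\ker f_k(F)$ to elements killed by both $f_k(F)$ and $g_k(F)$, that is, to zero. So $\ker f_k(F)=M^{\new}(k)$. Finally, $f_k(F)$ is invertible on $\ker g_k(F)$, which gives $\ker g_k(F)=M^{\old}(k)$.

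\smallskip
\emph{Case 2: $w=(ss^*)^m$ with $s\ne s^*$.} Set $M(2j)=Y((ss^*)^j)\oplus Y((s^*s)^j)$ for $j\ge1$, and let $M$ be zero in all other degrees. Given an uncoloured diagram, each of the two alternating colourings of its inner boundary determines a checkerboard shading, and hence a colouring of the whole diagram. Since $\delta_s=\delta_{s^*}$ and $Y(\emptyset)=0$, this makes $M$ a representation as in Case~1. The elementary caps and cups either vanish or map the two summands to different summands. So $M^{\new}(2m)$ and $M^{\old}(2m)$ are the direct sums of the corresponding subspaces for the two words, and the assertion follows from Case~1.

\smallskip
\emph{Case 3: all other words.} Some letter $s$ of $w$ is not followed, in the cyclic order, by $s^*$. After a rotation we may assume that it is the last letter. Then no elementary cap or cup at $w$ passes over the base point. Divide $w$ into maximal segments in which each letter is followed by its dual, and let $p\in\End_\cC(w)$ be the tensor product of their Jones--Wenzl idempotents. These exist because no $q_s$ is a root of unity. The composite of $p$ with any elementary cap or cup is zero, and $1-p$ is a linear combination of diagrams that factor through shorter words. Consequently $Y^{\new}(w)$ is the image of $Y(p)$, and $Y^{\old}(w)$ is its kernel.
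\end{proof}

For a non-empty word $w$, let $\Delta_w$ be the quotient of $\cA(w,-)$ by the span of the diagrams with fewer than $|w|$ through strands. The full turn changes the winding of the through strands, so it generates a free action of $\mathbb Z$ on the diagram basis of $\Delta_w$. Hence
\begin{equation}\label{inj}
\text{$1-T$ is injective on $\Delta_w$.}
\end{equation}
Set $P_w=\Delta_w/(1-T)\Delta_w$. This is an object of $\cS$.

\begin{theorem}\label{semisimple}
The category $\cS$ is semisimple, and each of its objects is a direct summand of a direct sum of objects $P_w$.
\end{theorem}

\begin{proof}
By the Yoneda lemma, $\Hom(P_w,Y)=Y^{\new}(w)$ for $Y\in\cS$. By Proposition~\ref{split} this functor is also $Y(w)/Y^{\old}(w)$, so it is exact and preserves direct sums. The same proposition shows, by induction on the length of words, that every $Y\in\cS$ is generated by the spaces $Y^{\new}(w)$. Thus the $P_w$, with one $w$ chosen in each rotation class, are compact projective generators of $\cS$.

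Next we compute $\Hom(P_w,P_u)=P_u^{\new}(w)$. If $|w|<|u|$, then $P_u(w)=0$. If $|w|>|u|$, then $P_u(w)=P_u^{\old}(w)$, and so $P_u^{\new}(w)=0$. If $|w|=|u|$, then $P_u(w)$ has as a basis the rotations that carry $u$ to $w$, modulo full turns. So there are no non-zero morphisms between different generators, and $\End(P_w)$ is the group algebra of a finite cyclic group. Hence $\cS$ is the product of the module categories of these semisimple algebras.
\end{proof}

\begin{corollary}\label{vanish}
For every comodule algebra $E$ and every $Y\in\cS$, we have $S=0$ on $\HC_*(E,Y)$, and $\HP_*(E,Y)=0$.
\end{corollary}

\begin{proof}
By Theorem~\ref{semisimple}, $Y$ is a direct summand of $\Delta/(1-T)\Delta$, where $\Delta$ is a direct sum of objects $\Delta_w$. By \eqref{inj}, Lemma~\ref{free} applies to $Z(E,\Delta)$.
\end{proof}

\begin{remark}
Semisimplicity is what makes this argument work for arbitrary $E$. An infinite filtration with quotients as in Lemma~\ref{free} would not be enough, because $\HP$ does not commute with filtered colimits.
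\end{remark}

\section{The exact sequence}\label{s4}

Let $H$ be of Temperley--Lieb type. Consider the morphisms of trace functors
$$
Y_\cC\ot\CC^J\ot\CC^I\xrightarrow{\ d\ }Y_\cC\ot\CC^I\xrightarrow{\ \varphi\ }Y_{\mathcal V},
$$
defined by
$$
d(y\ot s\ot a)=x_s(y)\ot a-\sum_{b\in I}\Gamma^s_{ab}\,y\ot b\qquad\text{and}\qquad\varphi(y\ot a)=Y_{G_a}(y).
$$
By \eqref{rel} we have $\varphi\circ d=0$. Let $Y'$ be the cokernel of $d$, and let $\bar\varphi\colon Y'\to Y_{\mathcal V}$ be the induced morphism.

\begin{proposition}\label{resol}
The morphism $d$ is injective, and the kernel and the cokernel of $\bar\varphi$ belong to $\cS$.
\end{proposition}

\begin{proof}
Grade $Y_\cC(w)=\cA(\emptyset,w)$ by the number of essential loops. The map $y\ot s\ot a\mapsto x_s(y)\ot a$ raises the degree by one and sends distinct basis elements to distinct basis elements. The other term of $d$ preserves the degree. Looking at the component of top degree, we see that $d$ is injective.

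The space $Y_\cC(\one)$ is spanned by the monomials in the $x_s$ applied to the empty diagram $y_0$. So $Y'(\one)$ is spanned by the classes of the elements $y_0\ot a$, with $a\in I$. These are mapped to the standard basis of $Y_{\mathcal V}(\one)=\CC^I$. Therefore $\bar\varphi$ is bijective on $\one$. Since all the twists involved are trivial, the second assertion follows.
\end{proof}

\begin{theorem}\label{main}
Let $H$ be a weak Hopf algebra of Temperley--Lieb type, and let $E$ be any right $H$-comodule algebra. Let $\xi_s$ be the operator induced on the homology of $\cC_E$ by $X_s\ot-$. The following facts hold:
\begin{enumerate}
\item There is an exact sequence
\begin{multline*}
\cdots\to\HP_n(\cC_E)\ot\CC^J\ot\CC^I\xrightarrow{\ d\ }\HP_n(\cC_E)\ot\CC^I\xrightarrow{\ \varphi\ }\HP_n(E)\\
\to\HP_{n-1}(\cC_E)\ot\CC^J\ot\CC^I\to\cdots,
\end{multline*}
where $d(c\ot s\ot a)=\xi_s(c)\ot a-\sum_b\Gamma^s_{ab}\,c\ot b$. The restriction of $\varphi$ to the summand indexed by $a$ is induced by the functor $M\mapsto e_aM$, from $\cC_E$ to finitely generated projective $E$-modules.
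\item There is a similar exact sequence for $\HC$, with $\HC_n(E,Y')$ in the place of $\HP_n(E)$. The kernel and the cokernel of $\HC_*(E,Y')\to\HC_*(E)$ are annihilated by $S^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply the exact functor $Z(E,-)$ to
$$
0\to Y_\cC\ot\CC^J\ot\CC^I\to Y_\cC\ot\CC^I\to Y'\to0 .
$$
By \eqref{two} and the naturality in Proposition~\ref{kleisli}, we obtain the two long exact sequences, with the homologies of $Z(E,Y')$ as third terms and with the maps described in the statement.

It remains to compare $Y'$ with $Y_{\mathcal V}$. Let $K$, $Y''$ and $Q$ be the kernel, the image and the cokernel of $\bar\varphi$, so that
$$
0\to K\to Y'\to Y''\to0\qquad\text{and}\qquad0\to Y''\to Y_{\mathcal V}\to Q\to0
$$
are exact. By Proposition~\ref{resol} and Corollary~\ref{vanish}, both $\HP_*(E,K)$ and $\HP_*(E,Q)$ vanish. Hence $\HP_*(E,Y')\simeq\HP_*(E,Y_{\mathcal V})=\HP_*(E)$, which proves~(1). By the same corollary, $S$ annihilates the kernels and the cokernels of both maps
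$$
\HC_*(E,Y')\to\HC_*(E,Y'')\to\HC_*(E).
$$
So $S^2$ annihilates the kernel and the cokernel of their composite, which proves~(2).
\end{proof}

\begin{theorem}\label{cleft}
Let $H$ be a weak Hopf algebra of Temperley--Lieb type, and let $E$ be an $H$-cleft extension of an algebra $A$. Equivalently, let $E=A\times^f_\rho H$ be a unitary crossed product of a weak $H$-module algebra, with invertible cocycle. Then there is an exact sequence
$$
\begin{array}{ccccc}
\HP_0(A)\ot\CC^J\ot\CC^I&\xrightarrow{\ d\ }&\HP_0(A)\ot\CC^I&\xrightarrow{\ \varphi\ }&\HP_0(E)\\[4pt]
\uparrow&&&&\downarrow\\[4pt]
\HP_1(E)&\xleftarrow{\ \varphi\ }&\HP_1(A)\ot\CC^I&\xleftarrow{\ d\ }&\HP_1(A)\ot\CC^J\ot\CC^I.
\end{array}
$$
Here $d$ is as in Theorem~\ref{main}, with $\xi_s$ induced by the $A$-bimodule of coinvariants of $X_s\ot E$. The component of $\varphi$ indexed by $a$ is induced by the non-unital homomorphism $x\mapsto e_ax$ from $A$ to $E$.
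\end{theorem}

\begin{proof}
By Lemma~\ref{morita} and its proof, taking coinvariants identifies the idempotent completion of $\cC_E$ with the category of finitely generated projective right $A$-modules. Now apply Theorem~\ref{main}.
\end{proof}

\begin{remark}
Suppose that $H$ is a Hopf algebra, and let $(x_j)$ be a basis of $X_s$ with $\varrho(x_j)=\sum_ix_i\ot u_{ij}$. The elements $\sum_ix_i\ot\gamma^{-1}(u_{ij})$ form a right $A$-basis of the coinvariants of $X_s\ot E$. In this basis $x\in A$ acts on the left by the matrix $(\rho(u_{ij}\ot x))$. So $\xi_s$ is induced by the homomorphism $A\to M_n(A)$ given by the weak action, where $n=\dim X_s$, followed by the trace. In particular $d$ does not involve the cocycle.
\end{remark}

\section{Applications}\label{s5}

\begin{corollary}\label{hopf}
Let $H$ be a Hopf algebra of Temperley--Lieb type with set of colours $J$. Then
$$
\HP_0(H)=\CC\cdot[1]\qquad\text{and}\qquad\HP_1(H)\simeq\CC^J,
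$$
and the same holds for every cleft Galois object of $H$. In particular, a free product of $k$ Hopf algebras as in Example~\ref{ex}(1) and $l$ as in Example~\ref{ex}(2) has $\dim\HP_0=1$ and $\dim\HP_1=k+2l$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{cleft} with $A=\CC$. Both $\xi_s$ and $\Gamma^s$ equal $\dim X_s$, and so $d=0$.
\end{proof}

These dimensions agree with the ranks of the $K$-groups of the corresponding $C^*$-algebras found in \cite{Vo,VV}. The Hopf algebra $\mathcal B(F)$ has Hochschild dimension at most $3$ \cite{Bi3}. So, for $F$ as in Example~\ref{ex}(1), Connes' exact sequence also gives $\HC_n(\mathcal B(F))\simeq\CC$ for all $n\ge3$.

The next result is the analogue, for these Hopf algebras, of the strong Bass trace conjecture for torsion-free groups.

\begin{corollary}
Let $H$ be a Hopf algebra of Temperley--Lieb type and let $p\in M_r(H)$ be an idempotent. Then $\tr(p)\equiv m\cdot1$ modulo $[H,H]$, where $m$ is the rank of the scalar matrix $\epsilon(p)$. Consequently, every unital trace on $H$ takes the integer value $m$ on $p$.
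\end{corollary}

\begin{proof}
The class of $\tr(p)$ in $H/[H,H]$ is the image of the Chern character of $p$, which lies in $\HP_0(H)$ \cite[Chapter 8]{Lo}. By Corollary~\ref{hopf} it is a scalar multiple of the class of $1$. Applying $\epsilon$ determines the scalar.
\end{proof}

\begin{corollary}
Let $H$ be a Hopf algebra of Temperley--Lieb type and let $E$ be an $H$-Galois object. Let $m_s$ be the dimension of the space of coinvariants of $X_s\ot E$. If $m_s\ne\dim X_s$ for some $s$, then $\HP_0(E)=0$ and $\dim\HP_1(E)=|J|-1$.
\end{corollary}

\begin{proof}
By Schneider's structure theorem \cite{Sc}, taking coinvariants identifies Hopf modules with vector spaces. Hence $\HP_0(\cC_E)=\CC$, $\HP_1(\cC_E)=0$ and $\xi_s=m_s$. In Theorem~\ref{main} the map $d$ is then a non-zero linear form on $\CC^J$.
\end{proof}

For weak Hopf algebras the answer depends on the spectrum of the graph.

\begin{corollary}
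Let $H$ be a face algebra as in Example~\ref{ex}(4), and let $n_1,\dots,n_r$ be the multiplicities of the distinct eigenvalues of the adjacency matrix $\Gamma$. Then
$$
\dim\HP_0(H)=\dim\HP_1(H)=n_1^2+\dots+n_r^2 .
$$
\end{corollary}

\begin{proof}
The algebra $H$ is a cleft extension of $H^L\simeq\CC^I$, with $\gamma=\ide$ and $\gamma^{-1}$ the antipode. Let $X$ be the generating comodule. Since $X$ is self-dual, $\Gamma$ is symmetric. The isomorphisms $\Hom^H_H(X\ot H,H)\simeq\Hom^H(X,H)\simeq X^*$ carry the two actions of $H^L$ to the two gradings of $X^*$. So the matrix of $\xi$ on $\HP_0(H^L)=\CC^I$ is $\Gamma$. By Theorem~\ref{cleft}, $\HP_0(H)$ and $\HP_1(H)$ are the cokernel and the kernel of $\Gamma\ot1-1\ot\Gamma$ on $\CC^I\ot\CC^I$. Since $\Gamma$ is diagonalizable, both have the stated dimension.
\end{proof}

\begin{thebibliography}{GGV2}

\bibitem[AK]{AK} R. Akbarpour and M. Khalkhali, \emph{Hopf algebra equivariant cyclic homology and cyclic homology of crossed product algebras}, J. Reine Angew. Math. 559 (2003).

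\bibitem[BPW]{BPW} A. Beliakova, K. Putyra and S. Wehrli, \emph{Quantum link homology via trace functor I}, Invent. Math. 215 (2019).

\bibitem[Bi1]{Bi1} J. Bichon, \emph{The representation category of the quantum group of a non-degenerate bilinear form}, Comm. Algebra 31 (2003).

\bibitem[Bi2]{Bi2} J. Bichon, \emph{Co-representation theory of universal co-sovereign Hopf algebras}, J. London Math. Soc. 75 (2007).

\bibitem[Bi3]{Bi3} J. Bichon, \emph{Hochschild homology of Hopf algebras and free Yetter--Drinfeld resolutions of the counit}, Compos. Math. 149 (2013).

\bibitem[BCJ]{BCJ} G. B\"ohm, S. Caenepeel and K. Janssen, \emph{Weak bialgebras and monoidal categories}, Comm. Algebra 39 (2011).

\bibitem[BCM]{BCM} T. Brzezi\'nski, S. Caenepeel and G. Militaru, \emph{Doi--Koppinen modules for quantum groupoids}, J. Pure Appl. Algebra 175 (2002).

\bibitem[Bu]{Bu} D. Burghelea, \emph{The cyclic homology of the group rings}, Comment. Math. Helv. 60 (1985).

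\bibitem[CHT]{CHT} B. Collins, J. H\"artel and A. Thom, \emph{Homology of free quantum groups}, C. R. Math. Acad. Sci. Paris 347 (2009).

\bibitem[EO]{EO} P. Etingof and V. Ostrik, \emph{Module categories over representations of $SL_q(2)$ and graphs}, Math. Res. Lett. 11 (2004).

\bibitem[FT]{FT} P. Feng and B. Tsygan, \emph{Hochschild and cyclic homology of quantum groups}, Comm. Math. Phys. 140 (1991).

\bibitem[GJ]{GJ} E. Getzler and J. D. S. Jones, \emph{The cyclic homology of crossed product algebras}, J. Reine Angew. Math. 445 (1993).

\bibitem[GL]{GL} J. Graham and G. Lehrer, \emph{The representation theory of affine Temperley--Lieb algebras}, Enseign. Math. 44 (1998).

\bibitem[GGV]{GGV} J. A. Guccione, J. J. Guccione and C. Valqui, \emph{Cleft extensions of weak Hopf algebras}, arXiv preprint (2018).

\bibitem[GGV2]{GGV2} J. A. Guccione, J. J. Guccione and C. Valqui, \emph{(Co)homology of crossed products by weak Hopf algebras}, arXiv preprint.

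\bibitem[HKS]{HKS} M. Hassanzadeh, M. Khalkhali and I. Shapiro, \emph{Monoidal categories, 2-traces, and cyclic cohomology}, Canad. Math. Bull. 62 (2019).

\bibitem[Jo]{Jo} V. F. R. Jones, \emph{The annular structure of subfactors}, Monogr. Enseign. Math. 38 (2001).

\bibitem[Ka]{Ka} D. Kaledin, \emph{Trace theories and localization}, Contemp. Math. 643 (2015).

\bibitem[Ke]{Ke} B. Keller, \emph{On the cyclic homology of exact categories}, J. Pure Appl. Algebra 136 (1999).

\bibitem[Lo]{Lo} J.-L. Loday, \emph{Cyclic homology}, Springer, 1992.

\bibitem[MNW]{MNW} T. Masuda, Y. Nakagami and J. Watanabe, \emph{Noncommutative differential geometry on the quantum $SU(2)$, I}, $K$-Theory 4 (1990).

\bibitem[MS]{MS} A. Morin-Duchesne and Y. Saint-Aubin, \emph{Jordan cells of periodic loop models}, J. Phys. A 46 (2013).

\bibitem[Ne]{Ne} R. Nest, \emph{Cyclic cohomology of crossed products with $\mathbb Z$}, J. Funct. Anal. 80 (1988).

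\bibitem[Ni]{Ni} V. Nistor, \emph{Group cohomology and the cyclic cohomology of crossed products}, Invent. Math. 99 (1990).

\bibitem[PSV]{PSV} S. Popa, D. Shlyakhtenko and S. Vaes, \emph{Cohomology and $L^2$-Betti numbers for subfactors and quasi-regular inclusions}, Int. Math. Res. Not. (2018).

\bibitem[Sc]{Sc} H.-J. Schneider, \emph{Principal homogeneous spaces for arbitrary Hopf algebras}, Israel J. Math. 72 (1990).

\bibitem[Sz]{Sz} K. Szlach\'anyi, \emph{Adjointable monoidal functors and quantum groupoids}, in: Hopf algebras in noncommutative geometry and physics, Dekker, 2005.

\bibitem[VV]{VV} R. Vergnioux and C. Voigt, \emph{The $K$-theory of free quantum groups}, Math. Ann. 357 (2013).

\bibitem[Vo]{Vo} C. Voigt, \emph{The Baum--Connes conjecture for free orthogonal quantum groups}, Adv. Math. 227 (2011).

\end{thebibliography}

\end{document}
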